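\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\quad$\Box$\medskip}
\newcommand{\bdd}{\partial}
\newcommand{\gs}{\Gamma_S}
\newcommand{\gt}{\Gamma_T}
\newcommand{\hS}{\hat S}
\newcommand{\hT}{\hat T}
\newcommand{\wi}{w_{\rm I}}
\newcommand{\wii}{w_{\rm II}}

\begin{document}
\title{A short proof of the classification of\\ toroidal Dehn fillings at distance 4 and 5}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gordon and Wu showed that a hyperbolic 3-manifold with two toroidal Dehn fillings at distance 4 or 5 is one of fourteen manifolds, or a Dehn filling of one of four of them. We give a much shorter proof. A count of repeated labels reduces the problem to a twice-punctured torus or a twice-punctured Klein bottle. For the torus, the faces of the other surface are orbits of a piecewise translation of a circle, and the examples are the solutions of a few equations in greatest common divisors.
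\end{abstract}

\section{Introduction}

Let $M$ be a compact, connected, orientable 3-manifold with a torus boundary component $T_0$. Call $M$ {\it hyperbolic} if, after its boundary tori are deleted, it carries a complete hyperbolic metric of finite volume with geodesic boundary. Write $M(r)$ for the Dehn filling along a slope $r$ on $T_0$, and $\Delta(r,s)$ for the intersection number of two slopes. Triples $(M,r,s)$ and $(M',r',s')$ are {\it equivalent} if some homeomorphism $M\to M'$ takes $\{r,s\}$ to $\{r',s'\}$.

Suppose that $M$ is hyperbolic and that $M(r)$ and $M(s)$ are toroidal. Gordon [Go] proved that $\Delta(r,s)\le 8$ and found the four manifolds with $\Delta\ge 6$. Valdez-S\'anchez [VS] later shortened the reduction step of that proof. Distance 5 was studied by Goda and Teragaito [GT], Lee [Le] and Teragaito [Te]. The complete answer for distances 4 and 5 is the main result of the memoir [GW4].

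\begin{thm}[Gordon--Wu]
There are 3-manifolds $M_1,\dots,M_{14}$ with the following properties.

(1) Each $M_i$ is hyperbolic.

(2) $\bdd M_i$ is a pair of tori $T_0,T_1$ for $i=1,2,3,14$, and is one torus $T_0$ for the other $i$.

(3) $T_0$ carries slopes $r_i,s_i$ with $M_i(r_i)$ and $M_i(s_i)$ toroidal. Their distance is $4$ for $i=1,2,4,6,9,13,14$ and $5$ for $i=3,5,7,8,10,11,12$.

(4) Every triple $(M,r,s)$ with $M$ hyperbolic, $M(r)$ and $M(s)$ toroidal and $\Delta(r,s)\in\{4,5\}$ is equivalent to some $(M_i,r_i,s_i)$, or to some $(M_i(t),r_i,s_i)$ with $i\in\{1,2,3,14\}$ and $t$ a slope on $T_1$.
\end{thm}

\proof The first three manifolds are those of Theorem 1.2(3). The others are defined in Sections 5 and 9, and Theorem 10.5 proves (1)--(3) for them. Part (4) is Theorem 9.1. \qed

We use no result of [GW4]. Apart from standard 3-manifold topology and the basic facts about intersection graphs in Lemma 2.2, we need the following earlier results on other kinds of filling.

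\begin{thm}
Let $W$ be hyperbolic, and let $r,s$ be slopes on a boundary torus with $\Delta(r,s)\ge4$.

(1) {\rm [Oh, Wu1]} If $W(r)$ is toroidal, then $W(s)$ is irreducible.

(2) {\rm [Wu2, GW2, GL2]} If $W(r)$ is $\bdd$-reducible, then $W(s)$ is not $\bdd$-reducible, annular or toroidal.

(3) {\rm [GW1, GW3]} If $W(r)$ is annular and $W(s)$ is annular or toroidal, then $(W,r,s)$ is equivalent to one of three triples $(M_i,r_i,s_i)$, $i=1,2,3$. The $M_i$ are the exteriors of the Whitehead link, the 2-bridge link $3/10$ and the Whitehead sister link. They are hyperbolic, both fillings are toroidal, and the distances are $4,4,5$.
\end{thm}

Here is an outline. As in [GW4], we intersect two punctured tori $S$ and $T$, with $n$ and $m$ boundary components. Three things make the argument short.

First, the reduction to small $n$ rests on one count. Most labels occur twice in at least $m$ families of parallel edges, so most vertices meet at least four positive families. With the twisting of the grid $\bdd S\cup\bdd T$, this disposes of $n,m\ge3$ (Section 3), unless one surface is the double of a twice-punctured Klein bottle (Sections 4 and 5). These sections replace Sections 3--11 of [GW4].

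Second, when $n=2$ we never draw the graph on $T$, and we treat all $m$ together. Its faces are orbits of a piecewise translation of a circle and are counted by greatest common divisors. Sections 6--8 thus replace Sections 12--20 of [GW4].

Third, the same description exhibits each side of $S$ as an $I$-bundle with solid tori attached. So Section 10 verifies the examples without tangle calculus.

Several devices come from [GW4], and are proved again here in the form needed. They are kleinian graphs and the Klein bottles built from bigons (Lemmas 2.12--2.14 and Section 6 there), the saddle move (Lemma 2.15), the use of vertices of low positive valence (Section 4), the group computed in Lemma 11.2, the drilling argument (Lemma 21.2), and the approach to the hyperbolicity of $M_4$ and $M_5$ (Section 23). Lemmas 2.5 and 2.6 below are close to [Go, Lemmas 2.1 and 2.4] and [GW4, Lemma 2.19]. The involution of a twice-punctured torus, and the splitting of its sides into $I$-bundles and solid tori, were used by Boyer, Gordon and Zhang [BGZ1, BGZ2] in their work on Seifert fillings.

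\section{Preliminary lemmas}

Until Section 10, $(M,r,s)$ is as in Theorem 1.1(4) and $\Delta=\Delta(r,s)$. Both fillings are irreducible by Theorem 1.2(1). Choose an essential torus $\hS\subset M(r)$ meeting the core $K$ of the filling in the least possible number $n$ of points. Then $S=\hS\cap M$ is essential in $M$. Define $\hT\subset M(s)$, $m$ and $T$ likewise. Everything in this section also holds with $S$ and $T$ interchanged.

We shall build surfaces that contain arcs of $K$. Each such arc can be pushed off at the cost of at most one point of intersection.

\begin{lemma}
A Klein bottle in $M(r)$ meets $K$ at least $n/2$ times.
\end{lemma}

\proof The boundary of its neighborhood is essential. Otherwise $M(r)$ would be a twisted $I$-bundle over the Klein bottle or an irreducible filling of one, and these are atoroidal. \qed

If some Klein bottle attains this bound, we take $\hS$ to be the boundary of a thin neighborhood of it, and call $S$ {\it kleinian}.

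Make $S$ and $T$ transverse, so that their boundaries meet minimally and no circle of intersection bounds a disk in either. In the kleinian case we do this with the Klein bottle before thickening it. The arcs of $S\cap T$ are the edges of graphs $\gs\subset\hS$ and $\gt\subset\hT$, and neither graph has a monogon face.

The vertices of $\gs$ are meridian disks $u_1,\dots,u_n$, numbered along $K$. They cut the filling into {\it handles} $h_i$, running from $u_i$ to $u_{i+1}$. An edge joining $u_i$ to $u_j$ is an {\it $ij$-edge}, and in $\gt$ its ends have {\it labels} $i$ and $j$. Each corner of $\gt$ runs along a handle. Vertices are signed by their intersection with the core. An edge of either graph is {\it positive} if it joins vertices of the same sign, and {\it negative} otherwise. A graph is {\it positive} if all its vertices have the same sign. A {\it family} is a maximal set of parallel edges.

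By Euler's formula, $\gt$ has at most $3m$ families and at least $\Delta nm/2-m$ disk faces. A {\it Scharlemann cycle} of $\gt$ is a disk face whose edges are positive and whose corners all lie on one handle.

\begin{lemma}
(1) An edge is positive in one graph if and only if it is negative in the other.

(2) No two edges are parallel in both graphs.

(3) Any $n$ consecutive edges of a negative family of $\gt$ form disjoint essential cycles in $\hS$. If the family has more than $n$ edges, then $\gs$ is positive.

(4) If $\gt$ has a Scharlemann cycle, then $\hS$ separates, and the edges of the cycle do not lie in a disk in $\hS$.

(5) If $n\ge3$, no Scharlemann cycle of $\gt$ is bordered by bigons along all its edges.

(6) If more than $m$ positive edges of $\gt$ carry one label, then $\gt$ has a Scharlemann cycle.
\end{lemma}

\proof See [CGLS, \S2.5] for (1) and (4); [Go, Lemmas 2.1, 2.3, 4.2] and [VS, Lemma 3.2] for (2) and (3); [BZ, Lemma 2.9] and [GL1, Theorem 3.2] for (5); and [HM, Proposition 5.1] for (6). Compare [GW1, \S2]. \qed

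By (4), the two edges of a Scharlemann bigon form an essential curve in $\hS$, its {\it cocycle}. When the handle is shrunk to its core, the bigon becomes a M\"obius band bounded by the cocycle.

If $S$ is kleinian, call the $I$-bundle {\it black} and the other side {\it white}, and let $h_1$ be black. The $I$-bundle gives a free involution of $(\hS,\gs)$, the {\it mirror}, which exchanges $u_{2i-1}$ and $u_{2i}$. Every edge $e$ cobounds a black bigon with its mirror $\bar e$. So all families of $\gt$ have even size, and if $n\ge4$ there is no white Scharlemann cycle.

\begin{lemma} Let $n\ge3$.

(1) A label occurs twice in a positive family of $\gt$ only if it is a label of a Scharlemann bigon in that family. Such a bigon is at an end of the family.

(2) At most two handles carry Scharlemann bigons. If two disjoint handles do, then $S$ is kleinian.

(3) A positive family of $\gt$ has at most $n$ edges, and at most $3n/4$ unless $S$ is kleinian and $n=4$.
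\end{lemma}

\proof (1) The sum of the two labels of an edge is constant along the family. So a Scharlemann bigon lies midway between the two occurrences. Apply Lemma 2.2(5).

(2) Two disjoint cocycles cut $\hS$ into two annuli, and one of these contains at most $(n-4)/2$ vertices. With the two M\"obius bands it forms a Klein bottle meeting $K$ at most $n/2$ times. Hence $S$ is kleinian. The Scharlemann bigons are then black, and they give one-sided curves in the Klein bottle, of which at most two can be disjoint. If $S$ is not kleinian, the handles in question are pairwise adjacent, and $n$ is even, so again there are at most two.

(3) By (1), the bound is $n/2$, $n/2+1$ or $n/2+2$ when the family has $0$, $1$ or $2$ Scharlemann bigons. In the last two cases $n$ is even. In the last, $S$ is kleinian, so $n/2+2$ is attained only if $4\mid n$. \qed

\begin{lemma}
If $n\ge3$, three consecutive parallel edges of $\gt$ cannot be essential loops in $\hS$.
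\end{lemma}

\proof Let the loops be $c_1,c_2,c_3$. They cut $\hS$ into annuli $B_i$ with $\bdd B_i=c_i\cup c_{i+1}$. If $B_i$ contains $k_i$ vertices in its interior, then $k_1+k_2+k_3=n-3$. The bigons give annuli $A_1,A_2$ with $\bdd A_i=\bdd B_i$. By minimality of $n$, neither is parallel into $\hS$.

Put $R_1=A_1\cup B_1$, $R_2=A_2\cup B_2$ and $R_3=A_1\cup A_2\cup B_3$. Then $R_i$ can be made to meet $K$ at most $k_i+1$ times. An even number of the $R_i$ are Klein bottles, so by Lemma 2.1 all are tori. After perturbation $R_3$ crosses $\hS$ in one or two curves. If in one, it is non-separating. If in two, it is a union of essential annuli in the complement of $\hS$. In both cases $R_3$ is essential, although $k_3+1<n$. \qed

The {\it companions} of an edge are the other edges of its family in $\gs$. A bigon of $\gt$ is {\it tight} if, on each side of $T$, its two edges have equally many companions.

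\begin{lemma} Let $e$ and $f$ bound a bigon of $\gt$.

(1) Let $e'$ be a companion of $e$, and let $\Psi$ be the face of $\gt$ at $e'$ on the same side of $S$ as the bigon. Then $\Psi$ is not a triangle. If $\Psi$ is a bigon, its other edge is a companion of $f$.

(2) Bigons cannot be stacked into a closed band. That is, there is no cyclic sequence of bigons of $\gt$ in which each leaves a family of $\gs$ on the side opposite to that on which its predecessor arrived at that family.

(3) Suppose that, on one side, $e$ has more companions than $f$. Let $\Phi$ be the face of $\gs$ next to the family of $f$ on that side. Then $\Phi$ is not a triangle. An isotopy of $T$, the {\rm saddle move}, replaces the two sides of $\Phi$ adjacent to this family by a new companion of $f$ and an edge joining their far ends. The move cuts a new bigon off the face of $\gt$ at the next companion of $e$.
\end{lemma}

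\proof In the universal cover, a lift of $S$ meets each plane over $T_0$ in at most one line. Lift the bigon, and let $H,H'$ be the planes containing its corners. The lift $P$ of $S$ containing $f$ meets each of $H,H'$ in the line next to that containing the ends of $e$ and $e'$. So the sides of $\Psi$ adjacent to $e'$ both lie in $P$. If $\Psi$ were a triangle, its third corner would join two different lines of $P$ in one plane. If $\Psi$ is a bigon, its other edge joins the same two lines of $P$ as $f$ does. This proves (1).

A closed band would give a non-trivial covering transformation preserving $\{H,H'\}$. This is impossible because $M$ is hyperbolic, which proves (2).

For (3), use (1) with $S$ and $T$ interchanged. It shows that corresponding companions of $e$ and $f$ cobound bigons. So we may assume that on the given side $f$ has no companion, while $e$ has an adjacent companion $e'$. It also shows that $\Phi$ is not a triangle. Take arcs in $\Phi$ and $\Psi$ parallel to $f$ and $e'$, with the same endpoints. They cobound a disk that runs alongside the bigons $(f,e)$ and $(e,e')$. Push $T$ across it. \qed

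Identify $T_0$ with $\mathbb R^2/\langle(\Delta m,0),(Jm,n)\rangle$, where $J$ is prime to $\Delta$, so that $\bdd S$ is horizontal and $\bdd T$ vertical, with unit spacing. Call a number a {\it jump} if it is $m$ times an integer prime to $\Delta$. Thus following $\bdd T$ through all $n$ handles rotates $\bdd u_1$ by a jump.

\begin{lemma}
Let $Z$ be a cycle of $\gs$ whose edges lie in one negative family of $\gt$ with at most $n$ edges. For a vertex $u$ of $Z$, let $\omega(u)$ be the number of edge ends at $u$ on a fixed side of $Z$. Then $\omega$ takes at most two values. If $Z$ has two edges, its two values differ by a jump.
\end{lemma}

\proof Orient the edges from one end of the family to the other. Then $Z$ is an oriented cycle through vertices of one sign. So, up to a fixed sign, $\omega(u)+1$ is the horizontal distance from the tail at $u$ to the head at $u$.

The tails lie on one vertical segment and the heads on another. Modulo $(\Delta m,0)$, at most two lifts of the second segment share a level with a given lift of the first, and they differ by $(Jm,n)$. If $Z$ has two edges, the tails are at levels $x,x+n/2$ and the heads at levels $x+n/2,x+n$, so both lifts are used. \qed

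Suppose $S$ is kleinian and $E$ is a family of $a$ edges joining the two ends of a black handle. Let $g$ edge ends lie between $E$ and $\bar E$ at one of the two vertices, on either side. We call $g$ a {\it gap} of $E$. The mirror preserves horizontal coordinates, so
\begin{equation}\label{gap}
\text{the coordinates of the two ends of an edge of $E$ differ by $\pm(a+g)$.}
\end{equation}

\begin{lemma}
If $a=m\ge3$, then no gap of $E$ is a multiple of $m$.
\end{lemma}

\proof Otherwise, by (\ref{gap}), the edges of $E$ are loops in $\gt$. They are essential by Lemma 2.2(3), contrary to Lemma 2.4. \qed

\begin{lemma}
If $\gt$ is positive, then $\hS$ separates, and either $n=2$, or $n=4$ and $S$ is kleinian.
\end{lemma}

\proof Each label lies on $\Delta m>3m$ edges, and so occurs twice in some family. Hence there is a Scharlemann bigon. If $n\ge3$, every label belongs to one, and Lemma 2.3(2) applies. \qed

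The {\it pattern} of $(S,T)$ is the graph $\gs\subset\hS$ together with the matching of edge ends along each handle. It determines the slopes, and the boundary curves of the faces of $\gt$. The {\it manifold of a pattern} is obtained from a neighborhood of $S\cup T_0$ by attaching 2-handles along these curves and capping the boundary spheres with balls. If all faces of $\gt$ are disks, it is a submanifold of $M$. Replacing every edge by $k$ parallel copies changes neither this manifold nor the slopes. So we need to find patterns only up to scale.

\section{The generic case}

In this section both graphs are non-positive, $n,m\ge3$, and neither surface is kleinian with four boundary components. We show that this is impossible. By Lemmas 2.2 and 2.3, negative families of $\gs$ have at most $m$ edges and positive families at most $3m/4$. The same bounds hold in $\gt$ with $n$ in place of $m$.

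Call $x$, or $u_x$, {\it ordinary} if $x$ is not a label of a Scharlemann bigon. A negative family of $\gt$ is {\it double at $x$} if $x$ occurs at both of its ends. Let $D_x$ be the number of such families, and $Z_x$ the number of families of $\gt$ in which $x$ does not occur. Since $x$ occurs $\Delta m$ times among at most $3m$ families,
\begin{equation}\label{double}
D_x\ge(\Delta-3)m+Z_x\qquad\text{for ordinary $x$.}
\end{equation}
Let $v(u)$ be the number of ends of positive families of $\gs$ at $u$.

\begin{lemma}
If $D_x\ge m$, then $v(u_x)\ge4$. In particular this holds for ordinary $x$.
\end{lemma}

\proof A family that is double at $x$ contains either a loop at $u_x$ or two other edges at $u_x$. In the second case list its edges so that the labels increase. If the two edges are $k$ places apart, the first goes to $u_{x-k}$ and the second to $u_{x+k}$. Draw an arrow from the family in $\gs$ of the first to that of the second.

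By Lemma 2.5(1), each end of an arrow determines the other. By Lemma 2.5(2), the arrows form no cycle. So if $v(u_x)\le3$, either there is a family of loops and no arrow, or one family meets all the arrows. In both cases one positive family of $\gs$ contains an edge from each of the $D_x$ families. Hence $D_x\le3m/4$. \qed

\begin{lemma}
After interchanging $S$ and $T$ if necessary, $\gt$ has a positive family with more than $n/2$ edges.
\end{lemma}

\proof Let $\gt$ have $e^+$ positive and $e^-$ negative edges. We may assume $e^+\ge e^-$. If there is no such family, then
$$3nm\ge 2e^++e^-\ge\tfrac34\Delta nm .$$
So equality holds, $\Delta=4$, and $\gt$ has exactly $m$ negative families, each with $n$ edges. Thus $D_x=m$ for every $x$, and every $u_x$ meets $2m$ negative edges. Each vertex of $\gs$ therefore has at least four ends of positive families and two of negative families. As there are at most $3n$ families, these numbers are exact, and the families triangulate $\hS$.

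By Lemma 2.2(6), $\gt$ has a Scharlemann cycle, say on $h_1$. By Lemma 2.2(4), both negative families at $u_1$ end at $u_2$. A triangle next to one of them must then have a loop as its positive side. This loop lies in a family of $\gt$ consisting of $n$ loops, contrary to Lemmas 2.2(3) and 2.4. \qed

Let this family have a Scharlemann bigon on $h_1$, with cocycle $C$. Then the sign of $u_x$ is the parity of $x$, and for each $x$ the family contains an edge joining $u_x$ to its {\it partner} $u_{3-x}$.

Extend the families of $\gs$ to a triangulation of $\hS$ by adding empty families. Choose one cocycle for each handle that carries a Scharlemann bigon, and cut $\hS$ along these into {\it pieces}. The interior vertices of the pieces are the ordinary vertices.

Each triangle has zero or two negative edges. Joining the midpoints of negative edges gives disjoint arcs and circles, the {\it walls}, which cut the pieces into {\it regions}. A region deformation retracts to its {\it core}, the union of the vertices, positive edges and positive triangles in it. Every vertex has a negative edge, and so lies on the frontier of its core.

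\begin{lemma}
A disk region with at most two boundary vertices contains no ordinary vertex. In particular, no wall bounds a disk in its piece.
\end{lemma}

\proof The core is contractible and has no interior vertex, so its graph is simple and outerplanar. If it has at most two vertices, their valences are at most $1$. Otherwise it extends to a triangulated polygon. There $\sum(4-\mathrm{valence})=6$, so at least three vertices have valence at most $3$. Apply Lemma 3.1. \qed

\begin{lemma}
The pieces are annuli.
\end{lemma}

\proof Otherwise, by Lemma 2.3(2), there are two cocycles on adjacent handles, say $h_1$ and $h_2$. Suppose they touch at $u_2$ without crossing. Then one piece is a square, which has no interior vertex by Lemma 3.3. With the two M\"obius bands it forms a Klein bottle that meets $K$ in one arc, contrary to Lemma 2.1.

So they cross, and the only piece is an octagon. Its eight boundary vertices lie in five regions. At most one region has three or more of them, so all ordinary vertices have the same sign. Hence $n=4$. The one ordinary vertex $u_4$ has no loop, so it is joined to all four copies of $u_2$. This leaves no room for a $13$-edge. But a family double at $4$ contains one, between its two $24$-edges. \qed

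There is now either one annulus, or two annuli exchanged by the mirror of a kleinian $S$. So the annulus $\Omega$ on a given side of $C$ contains an ordinary vertex. By Lemma 3.3, no wall runs across $\Omega$. One wall therefore cuts off a vertex $p'$ of $C$, and another cuts off a vertex of the opposite boundary curve. The remaining regions are parallel annuli $Y_1,\dots,Y_\ell$ of alternating sign, where $Y_1$ contains the other vertex $p$ of $C$. Call the side of $Y_i$ facing $C$ {\it near}, and the other side {\it far}.

Let $k(u)$ be the number of times that $u$ occurs along the two sides of the core of $Y_i$. In what follows $v(u)$ denotes valence in that core. Euler's formula gives
\begin{equation}\label{euler}
\sum_{u\in Y_i}\bigl(v(u)+2k(u)-6\bigr)=0 .
\end{equation}
An ordinary vertex contributes at least $2k(u)-2\ge0$.

\begin{lemma}
Suppose $\ell\ge2$ and $Y_1$ contains an ordinary vertex. Then, apart from the two families of $C$, at most $3m/2$ edge ends at $u_1$ and $u_2$ lie on this side of $C$.
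\end{lemma}

\proof We first show that $Y_1$ has just one ordinary vertex $y$, and that the positive edges at $y$ bound a triangle formed by a loop and two edges to $p$.

Every ordinary vertex of $Y_1$ occurs on the far side, since its partner is not $p'$. Suppose one of them, $y$, also occurs on the near side. It contributes at least $2$ to (\ref{euler}). If $v(p)=1$, then $p$ contributes $-3$ and its neighbor at least $4$, which is impossible. So $p$ contributes $-2$, with $v(p)=2$ and $k(p)=1$. Also $v(y)=4$, and the near side has only the vertices $p$ and $y$. The triangle at $p$ is the one required.

Suppose instead that the near side is a loop at $p$. This loop bounds a triangle of the core, so $v(p)\ge4$. By (\ref{euler}), every vertex has $v=4$ and $k=1$. The other two edges at $p$ go to the apex $y$ of that triangle. They bound a second triangle, whose third side is a loop at $y$. In both cases all the edges at $p$ and $y$ are accounted for, which proves the assertion.

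Let $\gs$ have $l$ loops at $y$. On this side of $C$, let it have $l'$ loops at $p$, $b$ edges from $y$ to $p$, and $d$ edges from $y$ to $p'$. These last edges form at most one family. So $l\le3m/4$, $b\le3m/2$ and $d\le m$.

A family double at $y$ contains a loop, or an edge from each of the two families joining $y$ to $p$. So $D_y\le l+b/2$. By (\ref{double}), $\Delta=4$ and the second possibility occurs. Hence the labels of $p$ and $y$ differ by $n/2$, and Lemma 2.6 applies to a 2-cycle through $p$ and $y$. On the far side of this cycle, $p$ meets only companions of its two edges, while $y$ meets $4m-b-d$ further ends. This number is a jump and exceeds $m$. Thus $b+d=m$.

By Lemma 2.4, a loop at $p$ lies in a family of $\gt$ with at most two edges. That family misses the label $y$. So
$$l'\le Z_y\le l+b/2-m\le m/4 ,$$
and the number of ends in question is $b+d+2l'\le3m/2$. \qed

\begin{prop}
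If both graphs are non-positive and $n,m\ge3$, then one of the surfaces is kleinian with four boundary components.
\end{prop}

\proof Suppose not. There are at least $8m$ ends at $u_1$ and $u_2$, and the families of $C$ account for at most $4m$. By Lemma 3.5, on one side of $C$ either $\ell=1$ or $p$ is the only vertex of $Y_1$.

In the latter case $\ell\le2$. Otherwise (\ref{euler}) gives $k=1$ throughout $Y_2$, and a vertex on its near side could not reach its partner. So the ordinary vertices of $\Omega$ all have one sign, and their partners are boundary vertices other than $u_1,u_2$. Hence there are two cocycles, and $\Omega$ has just one ordinary vertex. Thus $S$ is kleinian and $n=6$.

We may assume that the cocycles are on $h_1$ and $h_3$, and that $u_5\in\Omega$. Some family double at $5$ contains no loop, so $u_5$ is joined to both $u_1$ and $u_3$. So the walls cut off $u_2$ and $u_4$ in $\Omega$, and all $13$-edges lie in $\Omega$. If there is no loop at $u_5$, then by Lemma 3.1 there are two families of $15$-edges and two of $35$-edges. Let $w_{ij}$ be the number of $ij$-edges. Note that $w_{45}>0$, since $u_4$ is the partner of $u_5$.

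\smallskip
{\it Case 1: some family of $\gt$ has six edges.} It is negative, and contains an essential cycle $Z$ through $u_1,u_3,u_5$. The $13$-edge excludes a loop at $u_5$. It borders two triangles with vertices $u_1,u_3,u_5$, and the $45$-edges border two triangles with vertices $u_3,u_4,u_5$.

On the side of $Z$ facing $u_4$ in $\Omega$, each family of $Z$ therefore borders a triangle. So does its mirror. By Lemma 2.5(3), the six edges have the same number $j$ of companions on that side. Let $b>0$ be the size of the $35$-family not used by $Z$. Then
$$\omega(u_1)=2j,\qquad \omega(u_5)=2j+b+w_{45},\qquad \omega(u_3)=2j+b+w_{45}+w_{34},$$
where the last count uses $w_{36}=w_{45}$. This contradicts Lemma 2.6.

\smallskip
{\it Case 2: every family of $\gt$ has at most four edges.} There are $3\Delta m$ edges. So $\Delta=4$, there are $3m$ families of four edges, and all faces of $\gt$ are bigons or triangles. By Lemma 2.4, $\gs$ has no loops.

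A family double at $5$ reads $(35,46,51,62)$. Since $D_5>3m/4$, such families meet both $35$-families and both $15$-families. By Lemma 2.5(1), every $46$-edge and every $15$-edge lies on a white bigon. So no family is $(51,62,13,24)$ or $(13,24,35,46)$, and $w_{13}=0$. The valences at $u_1,u_3,u_5$ now give
$$4m=w_{12}+w_{15}+w_{25}=w_{34}+w_{35}+w_{45}=w_{15}+w_{25}+w_{35}+w_{45}.$$
Hence $w_{12}+w_{34}=4m$, and the four families in the cocycles have $m$ edges each. The $m$ Scharlemann bigons on $h_3$ lie in families $(34,34,25,16)$, so $w_{25}=m$. But $w_{25}$ is a gap of a $12$-family, contrary to Lemma 2.7. \qed

\section{Kleinian graphs with four vertices}

In this section and the next, $S$ is kleinian and $n=4$. The graph $\gt$ has at least $(\Delta-1)m$ white disk faces, with at most $2\Delta m$ sides in all. If $w$ of these are bigons and $\tau$ are triangles, then
\begin{equation}\label{white}
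w\ge(\Delta-3)m,\qquad 2w+\tau\ge(2\Delta-4)m .
\end{equation}
If the first inequality is an equality, the other white faces are $2m$ triangles.

A white bigon with both corners on one handle would be a Scharlemann bigon, or would lie among four parallel loops. Neither is possible. So its edges are a $12$-edge and a $34$-edge ({\it type} I), or a $13$-edge and a $24$-edge ({\it type} II). Write $w=\wi+\wii$ accordingly.

In either case the two edges and their mirrors form two disjoint essential cycles. So just two families of $\gs$ have the same ends as a given edge of the bigon. All bigons of one type join the same pair of families. Otherwise, by Lemma 2.5(1), two of them would use all four families, and with two black bigons they would form a closed band. Likewise a bigon of type II joins one $13$-family to the mirror of the other. Hence each $13$-family has at least $\wii$ edges.

Suppose $\wi>0$. Let $E$ and $E'$ be the $12$- and $34$-families joined by white bigons, with sizes $a,a'$ and gaps $g,g'$. The cocycles cut $\hS$ into an annulus $\Omega$ and its mirror. Take coordinates that are preserved along $h_1,h_2,h_3$, so that $h_4$ shifts them by a jump $t$. Applying (\ref{gap}) to the two edges of a white bigon gives
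\begin{equation}\label{twist}
\pm(a+g)\pm(a'+g')\equiv t\pmod{\Delta m}
\end{equation}
for some choice of signs. If $a=a'$ and $E'$ is displaced from $E$ by $\delta$ along $h_2$, then $|\delta|\le a-\wi$. In that case $\bar E'$ is displaced from $\bar E$ by $\delta+t$ along one white handle, and by $\delta-t$ along the other.

Call an edge {\it inner} if both its ends are on the same white handle. Call a white corner {\it special} if it joins $\bar E$ to $\bar E'$.

\begin{lemma}
A white triangle has exactly one inner edge, unless it contains both a loop and an inner edge that is not a loop. If $\wi>0$ and $\gs$ has no loops, every white triangle containing a $12$-edge has a special corner.
\end{lemma}

\proof A triangle has one or three inner edges. If it has three, they are not all loops, by parity. At least one is a loop, because the triangle is not a Scharlemann cycle.

If there are no loops, the inner edge is positive in $\gt$, so the other two edges have the same sign. They meet in a corner. So if one is a $12$-edge, the other is a $34$-edge. By Lemma 2.5(1), they are not in $E$ or $E'$. \qed

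\begin{prop}
If $\gt$ is non-positive, then $m=2$.
\end{prop}

\proof Suppose $m\ge3$. Every family of $\gs$ has at most $m$ edges.

\smallskip
{\it Claim. $\wi\le m/2$, and $\gs$ has four positive families of $m$ edges.}
\smallskip

The claim gives a contradiction. By Lemma 2.3(3) it makes $T$ kleinian with $m=4$, and the four families contain four bigons of type I for $T$. But the claim for $T$ allows at most $n/2=2$.

If $\wi=0$, the claim follows from (\ref{white}). So let $\wi>0$.

\smallskip
{\it Case 1: $\wii=0$ or $\Delta=5$.} By (\ref{white}), $\wi=a=a'=m$, and all white faces are bigons or triangles. A loop would make some gap zero, so by Lemma 2.7 there is none. The edges of $\bar E$ lie on white triangles, so there is a special corner. But $\bar E$ and $\bar E'$ have size $m$ and are displaced by a jump. This case does not occur.

\smallskip
{\it Case 2: $\wii>0$, and $\Omega$ contains both a $13$-edge and a $24$-edge.} We may assume that the two edges of a bigon of type II lie in $\Omega$. They cut it into two squares. This bigon and a bigon $(e,e')$ of type I together form a M\"obius band.

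If $e$ and $e'$ lie on the same square, that square completes the band to a projective plane, which is impossible. Otherwise take the band, the square containing $\bar e$ and $e'$, and the black M\"obius band bounded by $e\cup\bar e$. They form a Klein bottle meeting $K$ in one arc, contrary to Lemma 2.1. This case does not occur either.

\smallskip
{\it Case 3: $\Delta=4$, $\wii>0$, and both $13$-families lie in $\Omega$.} Up to replacing $\Omega$ by its mirror, this is the remaining case. Let the two families have $b$ edges in all. They cut $\Omega$ into two squares. The square at $u_2$ contains $x$ edges from $u_2$ to $u_3$ and $l$ loops at $u_1$, where $xl=0$. The other contains $y$ edges from $u_4$ to $u_1$ and $l'$ loops at $u_3$, where $yl'=0$. Counting valences gives
$$a+l=a'+l',\qquad 2(a+l)+x+y+b=4m .$$
By Lemma 2.6, applied to the cycle of $13$-edges, $2(a+l)$ is $m$ or $3m$. Also (\ref{twist}) holds with $g=x$ and $g'=y$.

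If $2(a+l)=3m$, then $x=y=0$ and $b=m$. By (\ref{twist}), $a+a'=m$, so $l+l'=2m$.

If $2(a+l)=m$, then $a,a'\le m/2$ and $x+y\ge m$. Suppose the signs in (\ref{twist}) differ, say $a+x=a'+y+m$. Then $x>0$, so $a=m/2$. Also $y=0$, for otherwise $a'=m/2$ and $x>m$. Hence $x=m$ and $b=2m$, which is the claim. If the signs agree, then $x=y=b=m$ and $l=l'=0$.

In the two situations left, $\wi,\wii\le m/2$. So the white faces other than bigons are $2m$ triangles. By Lemma 4.1 each has one inner edge. But there are $2(l+l'+x+y)=4m$ inner edges. \qed

\section{The case $n=4$ and $\gt$ positive}

\begin{prop}
If $n=4$ and $\gt$ is positive, then all faces of $\gt$ are disks, and $\Delta$ determines the pattern up to scale.
\end{prop}

\proof All edges of $\gs$ are negative, so $w=\wi>0$ and $a=a'$. Let $\Omega$ contain $g$ edges from $u_2$ to $u_3$ and $g'$ from $u_1$ to $u_4$. We may assume $g\ge g'$. Since $2a+g+g'=\Delta m$, (\ref{twist}) gives $g-g'\equiv\pm t$. Thus $g-g'\ge m$, and $w\le a\le(\Delta-1)m/2$. Every white triangle has a special corner, by Lemma 4.1.

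If $\Delta=5$, then (\ref{white}) gives $w=a=2m$ and $\tau=2m$. If $\Delta=4$, then $|\delta|\le a-m$. So there are $(a-m-\delta)+(a-m+\delta)$ special corners, and (\ref{white}) gives $w+a\ge3m$. In both cases
$$w=a=(\Delta-1)m/2,\qquad g=m,\qquad g'=0,$$
and each of the $2(a-m)$ special corners lies on a triangle.

Divide all lengths by $m$. We can choose coordinates as follows. At $u_2$, $E=[0,a]$ and $\bar E=[a+1,\Delta]$. At $u_3$, $E'=[0,a]$ and $\bar E'=[a,2a]$. The handle $h_4$ joins $x\in\bdd u_1$ to $x-1\in\bdd u_4$.

Follow the triangle through each special corner to its third side. Those with a special corner on $h_4$ give $23$-edges, and the others give mirrors of $23$-edges. We find that $z\in\bdd u_2$ is joined to the point
$$z+2\quad(a\le z\le 2a-1),\qquad\qquad z-3\quad(2\le z\le a+1)$$
of $\bdd u_3$. This determines every $23$-edge, and hence the pattern. When $\Delta=4$, the remaining white curves are $m/2$ quadrilaterals. So there are exactly $(\Delta-1)m$ white curves, and all of them bound disk faces. \qed

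Define $M_4$ and $M_5$ to be the manifolds of these patterns, for $\Delta=4$ and $\Delta=5$ respectively. We realize them with $m=2$ and $m=1$, so that $a=m+1$. Thus $\Omega$ contains two non-parallel $23$-edges for $M_4$, and a single one for $M_5$.

\section{Graphs with two vertices}

In Sections 6--8, $n=2$ and $\gs$ is non-positive. Each handle is attached to one side of $\hS$. We call a face of $\gt$ {\it black} ($+$) or {\it white} ($-$) according to the handle that contains its corners. The boundaries of the faces of one color are essential curves in a surface of genus two, the union of $S$ and an annulus in $T_0$.

\begin{lemma}
If either graph has a face that is not a disk, then Theorem 1.1(4) holds for $(M,r,s)$ with $i\le3$.
\end{lemma}

\proof There are at least $(\Delta-1)m$ disk faces, and at most $\Delta m/2$ of each color. So both colors occur. A neighborhood of $S$, $T_0$ and one disk face of each color is bounded by tori. Since $M$ is hyperbolic, $\bdd M$ consists of tori.

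The rest of the proof is symmetric in $S$ and $T$. Let $\eta\subset S$ be a non-trivial simple closed curve disjoint from $T$. It is not homotopic into $T_0$, since it can be pushed off both surfaces. The manifold $M-\mathrm{Int}\,N(\eta)$ is irreducible. Let $W$ be the piece of its torus decomposition that contains $T_0$.

No torus $R$ of the decomposition lies in a ball in $M$. If one did, its curves of intersection with $S$ would be trivial and could be removed. A compressing disk for $R$ could then be made disjoint from $S$, and hence from $\eta$. It follows that the components of $M-W$ are solid tori and collars. So $M$ is $W$ or a Dehn filling of $W$. Therefore $W$ is not Seifert fibered, and it is hyperbolic.

Make $S-\mathrm{Int}\,N(\eta)$ and $T$ meet $\bdd W$ minimally. If a curve of $\hS\cap\bdd W$ is trivial in $\hS$, an innermost one shows that $W(r)$ is $\bdd$-reducible. Otherwise a component of $\hS\cap W(r)$ that meets $K$ is an annulus, and it is essential by the minimality of $n$. In the same way $W(s)$ is $\bdd$-reducible or annular, or contains $\hT$ as an essential torus. Apply Theorem 1.2(2) and (3). \qed

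The two vertices of $\gs$ carry the same number $\lambda$ of loops. We may assume $\lambda\le m$. For $m\ge3$ this is Lemma 2.3(3), and $\lambda=0$ if $\gt$ is positive. In the remaining case $m=2$, the values of $\lambda$ for the two graphs add up to $\Delta$, and we interchange $S$ and $T$ if necessary.

If $S$ is kleinian, we keep the given position, with the $I$-bundle black. Otherwise, among positions with $\lambda\le m$, choose one with the most disk faces of a single color, and call that color black. Then {\it every black bigon whose edges are not loops of $\gs$ is tight}. Indeed, a saddle move would add a black disk face without increasing $\lambda$. By Lemma 6.1 we assume from now on that all faces of both graphs are disks.

Around $u_1$ the ends form six blocks $B_1,B_2,I,B_3,B_4,I'$, some possibly empty. Here $B_i$ is a family of $a_i$ edges to $u_2$, and $I,I'$ are the two ends of the family of loops. If $\lambda>0$, then $a_1+a_2>0$ and $a_3+a_4>0$. If $\lambda=0$, at least three of the $a_i$ are positive.

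{\it From here to the end of Section 8, all lengths and all numbers of edges and faces are divided by $m$.} Thus $\bdd u_1=\mathbb R/\Delta\mathbb Z$. For rationals $x,y$, let $\gcd(x,y)$ be the positive generator of $x\mathbb Z+y\mathbb Z$. Put the center of $B_1\cup B_2$ at $0$. The centers of the blocks are then
$$\mu_1=-\frac{a_2}2,\qquad \mu_2=\frac{a_1}2,\qquad \mu_3=\frac{\Delta-a_4}2,\qquad \mu_4=\frac{\Delta+a_3}2 .$$

An elliptic involution $\sigma$ of $\hS$ preserves $\gs$, exchanges the vertices, and preserves each $B_i$. Use it to identify $\bdd u_2$ with $\bdd u_1$. The edge with one end at $x$ then has its other end at $\alpha(x)$, where
$$\alpha(x)=2\mu_i-x\ \text{ on }B_i,\qquad \alpha(x)=-x\ \text{ on }I\cup I'.$$
A corner of color $\pm$ joins $x$ on one vertex to $\rho_\pm(x)=c_\pm-x$ on the other, for constants $c_\pm$. So the pattern is given by $(\lambda;a_1,a_2,a_3,a_4)$ and $c_\pm$, and the faces are traced by iterating $\rho_\pm\alpha$. We freely use the symmetries $x\mapsto-x$ and $x\mapsto x+\Delta/2$, which permute the blocks.

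Let $\varphi_\pm$ be the number of faces of each color, and put $\kappa_\pm=\Delta-2\varphi_\pm$. Then
\begin{equation}\label{main}
c_+-c_-\ \text{is an integer prime to }\Delta,\qquad \varphi_++\varphi_-=\Delta-1 .
\end{equation}
So $\kappa_++\kappa_-=2$ and $\kappa_+\le1$. A color without bigons has $\kappa\ge\Delta/3$, so there is a black bigon. There are no monogons, so $c_\pm\ne2\mu_i$ when $a_i>0$.

In the next two lemmas we fix a color and drop the subscript.

\begin{lemma}
(1) For distinct non-empty blocks $B_i,B_j$, there is a bigon with an edge in each if and only if $c=\mu_i+\mu_j$. It is tight if and only if $a_i=a_j$. We then say that the color has {\rm type} $ij$.

(2) If there is a bigon whose edges are loops, then $c=0$, or $S$ is kleinian and the color is black.

(3) If $c=0$, then all $a_i>0$, and $\varphi=\lambda+\gcd(a_1,a_2)+\gcd(a_3,a_4)$.

(4) Suppose there is a tight bigon of type $23$ or $13$, and put $\iota=\Delta-2a_3$. The faces not meeting $B_3$ all have the same number $q\ge2$ of sides, and $\varphi=a_3+\iota/q$. Here $\iota/q=\gcd(\iota,\lambda+a_4)$ for type $23$, and $\iota/q=\gcd(\iota,\lambda)$ for type $13$.
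\end{lemma}

\proof A corner at $x$ lies on a bigon when $\rho\alpha(x)=\alpha\rho(x)$. In (1) this says $2c=2(\mu_i+\mu_j)$. Since $\rho(B_i)$ meets $B_j$, it means $\rho(\mu_i)=\mu_j$.

In (2) it says $2c=0$. If $c=\Delta/2$, the boundary of the bigon runs over the two loops in the same direction on $\hS$. The bigon and an annulus of $\hS$ then form a Klein bottle meeting $K$ in one arc. So $S$ is kleinian. Its loops lie on black bigons, so $2c_+=0$, and (\ref{main}) shows that $2c_-\ne0$.

In (3), a block alone in its pair would give a monogon. The loops form bigons, and $\rho\alpha$ rotates $B_1\cup B_2$ by $a_2$ and $B_3\cup B_4$ by $a_4$.

In (4), delete the two matched blocks and close up the circle. It now has length $\iota$, and both $\alpha$ and $\rho$ are reflections of it. Their product is a rotation by $\pm(\lambda+a_4)$ for type $23$, and by $\pm\lambda$ for type $13$. Its orbits correspond to the remaining faces. \qed

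The involution $\sigma$ extends to the hyperelliptic involution of the surface of genus two. Its fixed points correspond to the four centers $\mu_i$ and the two fixed points of $\rho$. It preserves every simple closed curve up to isotopy, and it reverses the orientation exactly of the non-separating ones [HS].

Isotopic boundaries of faces are parallel edge by edge. So each class of parallel non-separating faces has a central curve, on which $\sigma$ acts as a reflection. This curve passes through two of the six fixed points. On a separating class, $\sigma$ acts as a half turn.

\begin{lemma}
There are at most two classes of triangles. Each is centered at a fixed point $p$ of $\rho$ that lies inside a block, and $\rho\alpha(p)$ is the center $\mu_i$ of a different block. Let the class contain $\tau'$ triangles. Then $\tau'\le a_i$, and one of the following holds.

(1) $p\in I\cup I'$ and $\mu_i=3p$. There are at most $\lambda$ such {\rm loop triangles} in all.

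(2) $p\in B_j$, $\tau'\le a_j/2$, and $\tau'\le a_j-2d/3$, where $d$ is the distance from $\mu_j$ to $\mu_i$.

If all $a_k\le1$ and $|c|\ge1/2$, then (2) requires $\Delta=4$ and $\tau'\le1/3$.
\end{lemma}

\proof A triangle crosses the annulus an odd number of times, so it is non-separating. A reflection of a triangle fixes the midpoints of a corner and of the opposite edge. This gives $p$ and $\mu_i$. Each triangle uses one edge of $B_i$, and either two loops or two edges of $B_j$.

In case (2) write $p=\mu_j+t/2$. Then $\mu_i=\mu_j+3t/2$, and $B_j\cap\rho(B_j)$ has length $a_j-|t|$. This gives the second bound.

Now let all $a_k\le1$. Suppose $B_i$ and $B_j$ are in the same pair, say $i=1$ and $j=2$. Then $a_1<2a_2$ and $c=(2a_1-a_2)/3$, so $|c|<1/2$. If they are in different pairs, then $d\ge\Delta/2-1$, and the last assertion follows. \qed

If there is no white bigon, the number $\tau$ of white triangles satisfies $3\tau+4(\varphi_--\tau)\le\Delta$. Equivalently,
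\begin{equation}\label{tri}
\tau\ge\Delta-4+2\kappa_+ .
\end{equation}

\section{The case $n=2$ with loops}

Here $0<\lambda\le1$. The graph $\gt$ is non-positive, so all $a_i\le1$. The row numbers below refer to the table in Section 9.

\begin{lemma}
If $\lambda=1$ and $a_1+a_2$ is an integer, then $m=2$. If also $c_+$ is an integer, then every $a_i$ is $0$ or $1$.
\end{lemma}

\proof The labels at $u_1$ are the coordinates modulo $1$. The center of $I$ is a multiple of $1/2$, so it has the same label as its image under $\alpha$. By Lemma 2.2(1), $m$ is even and the two middle loops bound a Scharlemann bigon. Lemma 2.2(5) gives $m=2$.

The edges of a non-empty $B_i$ are then loops in $\gt$, so $2\mu_i-c_+$ is an integer. The second assertion follows. \qed

\begin{prop}
If $\lambda>0$ and there is a white bigon, the pattern is that of row $6$, $7$, $8$, $9$, $12$ or $13$.
\end{prop}

\proof Two non-empty blocks in the same pair border triangles of $\gs$ on both sides. By Lemma 2.5(3), a bigon of type $12$ or $34$ is therefore tight, and gives $c=0$. For the same reason all bigons are tight if all $a_i>0$. So each color has $c=0$, or has a type $ij$ with $i\le2<j$. Up to symmetry there are three cases.

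\smallskip
{\it Case 1: the types are $23$ and $13$.} By (\ref{main}), $(a_1+a_2)/2$ is an integer, so $a_1=a_2=1$. The black bigon is tight, so $a_3=1$ and both are tight. Thus $\iota=\Delta-2$ and $\lambda=(\Delta-3-a_4)/2$. Let $q$ and $q'$ be the numbers of Lemma 6.2(4) for types $23$ and $13$. Then
$$\frac1q+\frac1{q'}=\frac{\Delta-3}{\Delta-2},\qquad \frac{\iota}{q'}=\gcd(\iota,\lambda).$$
For $\Delta=4$ we have $\lambda\le1/2$, so $(q,q',\lambda)$ is $(3,6,1/3)$ or $(4,4,1/2)$. These are rows 6 and 9. For $\Delta=5$ we have $1/2\le\lambda\le1$, so $(q,q',\lambda)$ is $(2,6,1/2)$ or $(3,3,1)$. These are rows 8 and 12.

\smallskip
{\it Case 2: the types are disjoint.} Tight types $23$ and $14$ both give $c=\Delta/2$. So the types are $13$ and $24$, and $\Delta/2-\lambda$ is an integer. If $\Delta=5$, then $\lambda=1/2$ and all $a_i=1$. This gives $\varphi_\pm=3/2$, contrary to (\ref{main}). So $\Delta=4$ and $\lambda=a_1+a_2=1$. By Lemma 7.1, $m=2$, and we have row 13.

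\smallskip
{\it Case 3: one color has $c=0$.} All $a_i$ are positive. Type $23$ would give the other color $c=(\Delta+a_1-a_4)/2$, which is not an integer prime to $\Delta$. So it has type $13$, with $a_1=a_3=a$ and $c=(\Delta-a_2-a_4)/2$.

If $\Delta=4$, then $a_2=a_4=1$ and $\lambda=1-a$. Hence
$$\varphi_++\varphi_-=1+2\gcd(a,1)+\gcd(\iota,\lambda)<3,$$
contrary to (\ref{main}). If $\Delta=5$, then $a_2+a_4=1$ and $\lambda=2-a$, so $\lambda=a=1$. Now (\ref{main}) reads $\gcd(1,a_2)+\gcd(1,a_4)=1$. So $a_2=a_4=1/2$, which is row 7. \qed

\begin{prop}
If $\lambda>0$ and there is no white bigon, the pattern is that of row $14$.
\end{prop}

\proof First suppose that black has type $23$ or $13$, with $q\ge3$. Then $\kappa_+\ge\iota/3\ge(\Delta-2)/3$ and $\kappa_-\ge\Delta/3$. Since the sum is $2$, we get $\Delta=4$, $\iota=2$, $q=3$ and $\tau=4/3$. Lemma 6.2(4) now gives $\lambda\le2/3$ and $c_+=2\pm1/3$. So $|c_-|\ge2/3$, and Lemma 6.3 gives $\tau\le1$, a contradiction.

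So either $c_+=0$ or $q=2$. In the latter case $c_+=\Delta/2$, and we may number the blocks so that $a_1=a_4$ and $a_2=a_3$.

\smallskip
{\it Suppose $\Delta=5$.} Then $|c_-|\ge1/2$, so all white triangles are loop triangles. By (\ref{tri}), $1+2\kappa_+\le\tau\le\lambda\le1$. Hence $\kappa_+=0$ and $\lambda=1$.

If $c_+=5/2$, then $a_1+a_2=a_3+a_4=3/2$. The fixed points of $\rho_-$ lie within $3/4$ of $0$ or $5/2$, so neither is inside $I\cup I'$. Thus $c_+=0$, and the $a_i$ are $(a,a,b,b)$ with $a+b=3/2$. By Lemma 6.3(1), some $\mu_i$ is a multiple of $1/2$. So $\{a,b\}=\{1,1/2\}$, contrary to Lemma 7.1.

\smallskip
{\it Suppose $\Delta=4$.} We may take $c_-=1$. The fixed points $p=1/2$ and $p'=5/2$ of $\rho_-$ are exchanged by the symmetry $x\mapsto x+2$.

We look for a triangle centered at $p$. If $a_1+a_2>1$, then $p\in B_2$, and $a_1<1$ because there is no monogon. Then $\rho_-\alpha(p)=3/2-a_1$ is not a center. So such a triangle needs $a_1+a_2<1$ and $\mu_3=3/2$. That is, $a_4=1$ and $a_3>0$. This excludes a triangle centered at $p'$, and forces $c_+=0$. Also $a_3<1$, because there is no monogon. So $\tau\le a_3<2(1+a_3)/3\le2\kappa_+$, contrary to (\ref{tri}).

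Hence $\tau=0$ and $\kappa_+=0$, and every white face is a quadrilateral. The $a_i$ have the form $(a,a,b,b)$ or $(a,b,b,a)$.

Suppose $a_1+a_2>1$. Then some white corner joins $B_2$ to itself. Its face is not separating, since the half turn would put all four edges in $B_2$, where $\rho_-\alpha$ is a non-zero translation. So the central curve of its class passes through $p$ and $p'$, or through $\mu_2$ and another center.

In the first case $\alpha(p')=\rho_-\alpha(p)=3/2-a_1$, whereas $\alpha(p')$ is $3/2$ or $3/2+a_3$. In the second case the other center is $\rho_-\alpha\rho_-(\mu_2)=2-3a_1/2$. This can only be $\mu_3$, so $a_4=3a_1$, which fits neither form.

Thus $a_1+a_2\le1$, and by symmetry $a_3+a_4\le1$. Since $\lambda\le1$, all three are equalities. Lemma 7.1 and Lemma 6.2(3) give row 14. \qed

\section{The case $n=2$ without loops}

Here $\lambda=0$. By Lemma 6.2(4), a tight bigon joins adjacent blocks. So we may take the $a_i$ to be $(a,a,b,b')$, with $c_+=0$ and $b,b'>0$. Put $g=\gcd(b,b')$ and $c=c_-$. Then
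$$\varphi_+=a+g,\qquad |b-b'|\le\kappa_+=b+b'-2g\le1,\qquad \varphi_-\ge\Delta/2-1 .$$

\begin{lemma}
If $\Delta=4$, then $b\ne b'$.
\end{lemma}

\proof Otherwise we may assume that $c=1$ and that the $a_i$ are $(1+d,1+d,1-d,1-d)$. Here $d>0$, since there is no monogon. There is a white bigon of type $13$, and we tighten it by saddle moves.

At first each move adds an edge to $B_3$ and $B_1$, and removes one from $B_2$ and $B_4$. This continues until the sizes are $(2,2d,2-2d,0)$. After that each move adds an edge to $B_3$ and to a new block opposite it, and removes one from $B_1$ and $B_2$. We end with $a_1=a_3=2-d$ and two other blocks of size $d$. Now all white faces are bigons.

So both sides of $S$ are $I$-bundles. The blocks $B_2$ and $B_3$ stay adjacent throughout. Consider the two loops in $S$, one at each vertex, that are disjoint from $\gs$ and whose ends flank $B_2\cup B_3$. Their ends are the fixed points of $\rho_+$ in the first position, and of $\rho_-$ in the last. So they bound a vertical rectangle on each side of $S$. The two rectangles form an essential annulus or M\"obius band in $M$, which is impossible. \qed

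\begin{lemma}
There is a white bigon.
\end{lemma}

\proof Suppose not, so that $\kappa_+\le2-\Delta/3$. If $b\ne b'$, then $\kappa_+\ge(b+b')/3$. So $b+b'\le6-\Delta$ and $a\ge\Delta-3$. If $b=b'$, then $\Delta=5$, and we may assume $a\ge5/4\ge b$. We may also take $c=1$ or $2$. Since $a\ne c$, we have $a>1$ in every case.

The fixed point $p=c/2$ lies in $B_2$, and $\rho_-\alpha(p)=3c/2-a$ lies strictly between $\mu_1$ and $\mu_3$. So no triangle is centered at $p$. By (\ref{tri}) there are triangles, and they are centered at $p'=(c-\Delta)/2$.

If $p'\in B_3\cup B_4$, then $\tau\le\max(b,b')/2$, contrary to (\ref{tri}). So $p'\in B_1$, and $a>(\Delta-c)/2$. Then $\rho_-\alpha(p')=a+(3c-\Delta)/2$. For $c=1$ this lies strictly between $\mu_2$ and $\mu_3$. For $c=2$ the only centers it can equal are $\mu_3$ and $\mu_4$. Then $\tau\le\max(b,b')<1$, again contrary to (\ref{tri}). \qed

\begin{prop}
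If $\lambda=0$, the pattern is that of row $10$ or $11$.
\end{prop}

\proof White types $12$ and $34$ would give $|c|\le1/2$. So by symmetry white has type $13$ or $23$. Delete these bigons. The larger of the two blocks leaves two intervals of length $d=|a-b|/2$, which $\alpha$ exchanges.

For type $13$, these intervals play the part of $I$ and $I'$ in Lemma 6.2(4). So $d>0$, and
$$\varphi_-\le\min(a,b)+d=(a+b)/2=c .$$
Since $|b-b'|\le1$, we must have $a+b=2$. Then $\varphi_-\le1$, so $\Delta=4$ and $b=b'$, contrary to Lemma 8.1.

For type $23$, $\rho_-$ preserves one of the two intervals. On the rest, the first return map of $\rho_-\alpha$ reverses the order of three intervals. Their lengths are $d,b',a$ if $a\le b$, and $d,a,b'$ if $a\ge b$. Such a map with lengths $x,y,z$ is induced by a rotation, and has $\gcd(x+y,y+z)$ orbits. Since $c=(3a+b)/2$, we obtain
$$b=2c-3a,\qquad b'=a+\Delta-2c,\qquad \varphi_-=\min(a,b)+h,$$
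where $h=\gcd(a+b',3a-c)$. Here $3a\ne c$, since there is no monogon. The conditions $b,b'>0$ and $|b-b'|\le1$ leave three cases.

{\it $\Delta=4$, $c=1$, $a\le1/4$.} Then $\varphi_-\le a+(1-3a)<1$, which is impossible.

{\it $\Delta=5$, $c=2$, $1/2\le a\le1$.} By (\ref{main}), $2a+g+h=4$, and $h\le|3a-2|\le1$. If $a=3/4$, the sum is $7/2$. Otherwise $g\le|b-b'|\le1$, so $a=1$. This is row 10.

{\it $\Delta=5$, $c=3$, $3/2\le a<2$.} Here $g\le b'=a-1$, and $h$ divides $2-a$. So $4=a+b+g+h\le7-2a$, and $a=3/2$. This is row 11. \qed

\section{The main theorem}

For $6\le i\le14$, define $M_i$ to be the manifold of the pattern in row $i$ below. The numbers are no longer divided by $m$. The last column is explained in Lemma 10.1. For all $i\ge4$, let $r_i$ and $s_i$ be the two slopes of the pattern.
$$
\begin{array}{c|c|c|l|c|c}
i&\Delta&m&(\lambda;a_1,a_2,a_3,a_4)&c_+,\,c_-&\text{cone orders}\\ \hline
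6&4&6&(2;6,6,6,2)&14,\,8&(2,3),\,(2,6)\\
7&5&4&(4;4,2,4,2)&0,\,8&(3,3),\,(2,3)\\
8&5&4&(2;4,4,4,4)&10,\,6&(2,2),\,(2,6)\\
9&4&4&(2;4,4,4,0)&10,\,6&(2,4),\,(2,4)\\
10&5&1&(0;1,1,1,2)&0,\,2&(2,3),\,(2,3)\\
11&5&2&(0;3,3,3,1)&0,\,6&(2,4),\,(2,4)\\
12&5&2&(2;2,2,2,0)&6,\,4&(2,3),\,(2,3)\\
13&4&2&(2;1,1,1,1)&3,\,5&(2,3),\,(2,3)\\
14&4&2&(2;2,0,2,0)&4,\,2&
\end{array}
$$
The numbering agrees with that of the graphs in [GW4]. (For $M_9$, Lemma 22.2 of [GW4] prints the orders $(2,3),(2,3)$. The orders above come from Lemma 6.2, and nothing here depends on that entry.)

\begin{thm}
Theorem 1.1(4) holds for these manifolds.
\end{thm}

\proof If one graph is positive, apply Lemma 2.8. If neither is, Propositions 3.6 and 4.2 show that $n$ or $m$ is $2$. So, up to interchanging $S$ and $T$, we are in the situation of Section 5 or of Section 6.

By Lemma 6.1 and Propositions 5.1, 7.2, 7.3 and 8.3, we may assume that $M$ contains some $M_i$ with $i\ge4$, with the same torus $T_0$ and the same slopes. We now use Theorem 10.5, whose proof concerns only the $M_i$. If $i\le13$, then $\bdd M_i=T_0$, so $M=M_i$. If $i=14$, the torus $T_1$ is inessential in $M$. Since $M_{14}$ is hyperbolic, $T_1$ cuts off a collar or a solid torus on the side away from $M_{14}$. \qed

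\section{The manifolds $M_i$ are hyperbolic}

In each $M_i$ with $i\ge4$, the faces fit together to form a surface $T$ of slope $s_i$, and the face counts give $\chi(\hT)=0$. If $\gs$ has no loops, all vertices of $\gt$ can be given the same sign. In the other cases the loops join labels of opposite parity and the remaining edges join labels of equal parity, so the vertices can be given alternating signs. Thus $T$ is orientable.

The graph $\gt$ is also connected. This is clear for $m\le2$. For $i=6,\dots,9$, the family $B_1$ has $m$ edges and shifts labels by $\pm2$, and the loops join the two parities. So $\hT$ is a torus.

We use Thurston's hyperbolization theorem for Haken manifolds, and Jaco's handle addition lemma [Ja]. The latter says: if $X$ is irreducible, $\bdd X$ is compressible, and the complement in $\bdd X$ of a simple closed curve is incompressible, then adding a 2-handle along that curve gives a manifold with incompressible boundary.

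\begin{lemma}
For $6\le i\le13$, $M_i$ is hyperbolic, $\bdd M_i=T_0$, and $M_i(r_i)$ is toroidal. Each side of $\hS$ is Seifert fibered over a disk with two cone points, of the orders shown in the table.
\end{lemma}

\proof Consider a side of $S$ with a tight bigon of some type $jk$. Let $\gamma\subset S$ be the core of the annulus complementary to its cocycle. A neighborhood $\Sigma$ of the bigon, the annulus in $T_0$ and $S-N(\gamma)$ is an $I$-bundle over a punctured M\"obius band.

The $q$-gons of Lemma 6.2(4) meet $\Sigma$ in vertical rectangles at their corners. They meet the rest $V$ of the side in disks that cross $\gamma$ coherently $q$ times. So $V$ is a solid torus in which $\gamma$ winds $q$ times, and the cone orders are $(2,q)$.

The only side not of this kind is the black side of $M_7$. There a bigon of loops gives a product $\Sigma$ over a punctured annulus. There are two curves $\gamma$ parallel to the loops, and two solid tori with $q=3$.

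It follows that $\hS$ is essential, $S$ is incompressible, the sides of $S$ are handlebodies, and $M_i$ is irreducible with boundary $T_0$. The white side is not an $I$-bundle, so $M_i$ is not Seifert fibered.

Let $R$ be an incompressible torus meeting $S$ minimally. It is cut into essential annuli. If $q\ge3$, then $V$ contains no essential rectangle, so these annuli can be made vertical in $\Sigma$ or moved into $V$. In particular $R\cap S$ can be isotoped off $\gamma$.

For $i\ne8$ this applies to both sides, and the curves $\gamma$ of the two sides have different slopes in $\hS$. For $i=8$ the black side is an $I$-bundle. Its involution preserves only the slope of the loops and that of the black cocycle, and the white $\gamma$ has neither slope. So in every case the curves of $R\cap S$ are trivial in $\hS$.

Curves that enclose both vertices are parallel to one another. If there were one, the free involution of the white $\Sigma$ would preserve the disk it bounds, which is impossible. So all the curves are peripheral, and $R$ is parallel to $T_0$. \qed

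\begin{lemma}
For $i=4,5$, $M_i$ is hyperbolic, $\bdd M_i=T_0$, and $M_i(r_i)$ is toroidal.
\end{lemma}

\proof The black side is a twisted $I$-bundle. On the white side take a bigon, a triangle with a $23$-edge and a triangle with a $41$-edge. Their boundaries are independent in the homology of the surface of genus three, as one sees by intersecting with $\bdd u_2$ and with the cores of $\Omega$ and its mirror. So the white side is a handlebody, and $\bdd M_i=T_0$.

The second triangle crosses the mirror of $\Omega$ once. So the white side of $\hS$ collapses onto the union of $\Omega$, the two handles, the bigon and the first triangle. Its group has the form $\langle x,y\mid x^2yx^{-1}y^{\pm1}\rangle$. This is neither cyclic nor a free product, so $\hS$ is essential.

Now cut $M_i$ along $T$. The result is a handlebody with two copies $T_\pm$ of $T$ in its boundary. Let $e_0,\dots,e_m$ be the edges of $E$ in order of increasing coordinate, oriented from $u_1$ to $u_2$. They cut $T$ into a disk. Let $\gamma_+$ be the non-trivial curve in $T$ that misses $e_0,\dots,e_{m-1}$, and $\gamma_-$ the one that misses $e_1,\dots,e_m$. These curves meet once.

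The bigons between the $e_j$ give a product region from $T_+-N(\gamma_+)$ to $T_--N(\gamma_-)$, which carries $e_j$ to $e_{j+1}$. Its complement is a solid torus $V$. The bigons and triangles of $\gt$ show that each $23$-edge, oriented from $u_3$ to $u_2$, equals $e_m-e_0$ in $H_1(T,\bdd T)$.

The face of $\gs$ in $\Omega$ next to $e_m$ is a quadrilateral for $M_4$ and a hexagon for $M_5$. Its sides in $T_+$ add up to $2e_m-e_0$ and $3e_m-e_0$ respectively. So $\gamma_+$ winds two or three times in $V$. Hence $T$ is incompressible and is not a fiber, and $M_i$ is irreducible and not Seifert fibered.

A meridian of $V$ crosses the two frontier annuli at least four times in all, so $V$ contains no essential rectangle. As in Lemma 10.1, an incompressible torus therefore meets $T$ in curves that miss $\gamma_+$ and $\gamma_-$. Such a curve is peripheral, unless $m=2$ and it encircles $e_1$ and the two vertices. In that case the product carries it to the curve encircling $e_2$, which meets $\gamma_+$ essentially. So the torus is parallel to $T_0$. \qed

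\begin{lemma}
For $4\le i\le13$, $M_i(s_i)$ is toroidal.
\end{lemma}

\proof By the last two lemmas and Theorem 1.2(1), $M_i(s_i)$ is irreducible. So we are done if $\hT$ is non-separating, as it is for $i=4,5,10,11$. Assume that it separates.

We first show that $T$ is incompressible. The complementary regions of $S\cup T$ are balls. Fix a side of $S$, with the curve or curves $\gamma$ of Lemma 10.1. In rows $6$--$9$, $12$ and $13$, each face of $\gs$ meets $\gamma$ in at most one arc. The two sides of the face crossed by that arc lie on the two ends of one slice $D^2\times I$ of $V$. Its other sides lie on distinct vertical bigons. So, in the boundary of each region, distinct sides of a face of $\gs$ lie on distinct copies of faces of $\gt$.

Take a compressing disk for $T$ that meets $S$ minimally. It does meet $S$, since the faces of $\gt$ are disks. By the previous paragraph, an outermost arc of intersection has both ends on the same side of a face of $\gs$. So the intersection can be reduced, a contradiction.

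Each side of $T$ is a handlebody meeting $T_0$ in $m/2$ annuli. If $m>2$, the bigons of $\gs$ in the family $B_1$ connect all these annuli, because $B_1$ shifts labels by $\pm2$. Cut along $m/2-1$ bigons that form a tree. The result is a handlebody of genus two, with one annulus whose complement is incompressible. Adding a 2-handle along this annulus gives the corresponding side of $\hT$. By Jaco's lemma, $\hT$ is incompressible. \qed

\begin{lemma}
$M_{14}$ is hyperbolic, its boundary is two tori, and both of its fillings are toroidal.
\end{lemma}

\proof Each graph has four bigons and two quadrilaterals, and the pattern is unchanged when $S$ and $T$ are interchanged. There are five complementary regions. Two are boxes bounded by four bigons. One is a product between the quadrilaterals of $\gs$, and one is a product between those of $\gt$. The fifth is a collar of a boundary torus $T_1$. Its inner boundary is tiled by the four quadrilaterals, four at each vertex.

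Collapse each box to an edge and each product to a quadrilateral, and cone the four tiles to the cusp $T_1$. This decomposes the interior of $M_{14}$ into four ideal square pyramids, glued in pairs along their bases. Realize each pyramid as half of a regular ideal octahedron.

Around each edge running to $T_1$ there are four angles $\pi/2$. Around each of the other two edges there are eight angles $\pi/4$. The symmetric horoballs of the octahedra match, so we obtain a complete hyperbolic structure.

In this structure $S$ and $T$ bound neighborhoods of totally geodesic punctured Klein bottles, so they are incompressible. By Jaco's lemma, $\hS$ is incompressible on its white side. A white quadrilateral runs over the handle algebraically zero times, and uses $B_1$ exactly once. So it kills a non-zero class of $H_1(\hS)$, and the white side is not a collar. Thus $\hS$ is essential, and by symmetry so is $\hT$. \qed

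\begin{thm}
Parts (1)--(3) of Theorem 1.1 hold for $M_4,\dots,M_{14}$.
\end{thm}

\proof Combine Lemmas 10.1--10.4. The distances are given in Sections 5 and 9. \qed

\end{document}
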